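# The SHARP HELICITY INEQUALITY

Claude

*Autonomous unpublished manuscript*

# in ODD DIMENSIONS
# under a LOWER CURVATURE BOUND

This report gives the best possible upper bound for helicity, the Gauss linking integral of a field with itself, on odd-dimensional manifolds that are at least as curved as the unit sphere or as Euclidean space.

- The manifold may be closed or open. Apart from the curvature bound, its geometry enters through a single number: its volume, or its rate of volume growth.

- The result was previously known on round spheres of dimensions 3, 7, 11, …. It is new even for the round spheres of dimensions 5, 9, 13, ….

- On closed manifolds we find all the fields that attain the bound. On open manifolds we show that the constant is optimal for every Euclidean rate of volume growth.

- As a consequence, in every odd dimension the round sphere minimizes the first curl eigenvalue among conformal metrics of the same volume.

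## 1. Helicity inequalities in odd dimensions.

Let $M$ be a complete, connected, oriented Riemannian manifold of dimension $n=2k+1\ge 3$, without boundary. Forms are complex valued, and $\langle\ ,\ \rangle$ is the real part of the pointwise Hermitian product. Put $\star=*$ when $k$ is odd and $\star=i*$ when $k$ is even. Then

$$\operatorname{curl}=\star\, d$$

is a symmetric operator on $k$-forms, and $\operatorname{curl}^2=d^*d$.

A **field** is a $k$-form $V=\operatorname{curl}A$, where $A$ is smooth with compact support. Its **helicity**

$$H(V)=\int_M\langle V,A\rangle$$

does not depend on the choice of $A$. For real fields in dimension three this is the usual helicity. For even $k$ and $A=A_1+iA_2$, it equals $2\int A_2\wedge dA_1$, which up to sign is twice the linking integral of the $k$-currents dual to $dA_1$ and $dA_2$.

Write the Hodge Laplacian on $k$-forms as $\Delta=\nabla^*\nabla+\mathcal W$. We consider two cases, and define constants $K$ and $\Theta$ in each.

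**The closed case.** $M$ is compact, $\operatorname{Ric}\ge n-1$ and $\mathcal W\ge k(k+1)$. Put $K=1$ and $\Theta=\operatorname{vol}(M)$.

**The open case.** $M$ is noncompact, $\operatorname{Ric}\ge0$, $\mathcal W\ge0$, and the ratio of the volume of a ball of radius $R$ to its Euclidean value tends to $\theta>0$ as $R\to\infty$. Put $K=0$ and $\Theta=\theta\operatorname{vol}(S^n)$.

**THEOREM 1. THE HELICITY INEQUALITY.** *In both cases, every field satisfies*

$$|H(V)|\ \le\ \frac{1}{(k+1)\,\Theta^{1/n}}\ \|V\|_p^2,\qquad p=\frac{n}{k+1}.$$

**THEOREM 2. SHARPNESS.**

**(1)** *In the closed case, a nonzero field gives equality if and only if one of the following holds.*

*(a) $\operatorname{curl}V=\pm(k+1)V$, and $V$ is a Killing form: $\nabla_XV=\frac1{k+1}\,\iota_X dV$ for all $X$.*

*(b) $M$ is the unit sphere, and $V$ is the image of a field of type (a) under a conformal transformation, acting on $dA$.*

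**(2)** *Nonzero fields of type (a) exist on $S^n$ for every odd $n\geq 3$.*

**(3)** *For every odd $n\ge3$ and every $\theta\in(0,1]$, there is an open manifold with nonnegative curvature operator and volume ratio $\theta$ on which the constant in Theorem 1 cannot be lowered.*

- In dimension three $\mathcal W=\operatorname{Ric}$, so the only curvature hypothesis is $\operatorname{Ric}\ge 2K$.

- In any dimension, both curvature hypotheses hold if the curvature operator is at least $K$. By Petersen and Wink (2021), it is enough that its $k+1$ smallest eigenvalues have average at least $K$.

- If the metric changes conformally and $A$ is kept fixed, then $H(V)$ and $\|V\|_p$ are unchanged. So Theorem 1 holds for every metric conformal to the given one. In particular it holds in $R^n$ and $H^n$ with $\Theta=\operatorname{vol}(S^n)$.

- Equality is not confined to constant curvature. In dimension three, the Reeb field of any Sasakian manifold with $\operatorname{Ric}\ge2$ is of type (a).

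- A scalar curvature bound would not suffice. The Berger sphere with fibres shrunk by a factor $t<1$ has scalar curvature $8-2t^2>6$. Its unit fibre field has curl eigenvalue $\pm2t$, and so violates the inequality.

## 2. Historical background.

***Lodewijk Woltjer*** (1958) and ***Keith Moffatt*** (1969) introduced helicity. ***Vladimir Arnold*** (1974) interpreted it as an average linking number and used it to bound energy from below. Freedman and He (1991) brought in the conformally invariant $L^{3/2}$ energy. DeTurck and Gluck (2004) found Biot–Savart formulas on $S^3$ and $H^3$ and derived volume bounds for helicity and for the curl spectrum. Their constants were not sharp, even on all of $S^3$.

***Sylvestre Gallot and Daniel Meyer*** (1975) proved the sharp lower bound for eigenvalues on forms when the curvature operator is at least 1. In our setting it reads $|H(V)|\le\frac1{k+1}\|V\|_2^2$. The closed case of Theorem 1 strengthens this to the critical exponent, as Ilias (1983) did for Lichnerowicz's estimate on functions.

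***Tristan Rivière*** (1998) met the problem of the sharp $L^{3/2}$ constant on $S^3$ while studying the 3-energy of the Hopf map. Jammes (2007) showed that, in odd dimensions, the first eigenvalue on coexact $k$-forms is bounded away from zero in a conformal class of fixed volume. Enciso, Gerner and Peralta-Salas (2023) proved that the round $S^3$ is a local minimizer of this eigenvalue.

***Guofang Wang and Mingwei Zhang*** (2026a) settled Rivière's problem. They proved the sharp inequality for real forms on the round $S^n$ with $n\equiv3\pmod 4$, and classified the extremals. This is the closest earlier work. In (2026b) they showed that in those dimensions no closed manifold has a smaller helicity constant than the sphere. Theorem 1 is a comparison in the opposite direction. Our proof does not use their results.

Combining a Bochner formula, a refined Kato inequality and a Sobolev inequality is a classical method; see Hijazi (1986), Calderbank, Gauduchon and Herzlich (2000), and Frank and Loss (2022). For curl, it loses a constant factor. The point here is that nothing is lost if the Sobolev inequality is replaced by one of the Gagliardo–Nirenberg inequalities of Del Pino and Dolbeault (2002).

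## 3. Organization of this report.

Suppose for a moment that an extremal field $V$ exists and is sufficiently regular. Normalize it by $\int|V|^p=\Theta$, and put $w=|V|^{1/(k+1)}$, $\Phi=V/w$ and $u=|\Phi|=w^k$. The Euler–Lagrange equation is $\operatorname{curl}\Phi=\mu w\Phi$, and Theorem 1 says that $|\mu|\ge k+1$. Define

$$N(u)=\int_M \frac{|\nabla u|^2}{k^2}+Ku^2 .$$

The Key Lemma of section 4 and the scalar inequality of section 5 give, respectively,

$$N(u)\le\Big(\frac{\mu}{k+1}\Big)^2\int w^{n+1}\qquad\text{and}\qquad\int w^{n+1}\le N(u).$$

Hence $|\mu|\ge k+1$.

Extremals need not exist, since a maximizing sequence can concentrate, spread out or escape to infinity. So in sections 6 and 7 we construct approximate extremals, and in section 8 we run the argument on those. Section 9 proves Theorem 2. Section 10 gives the consequences for energy and for the spectrum of curl.

## 4. The Key Lemma.

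For $Z=\sum e_j\otimes Z_j$ in $T^*M\otimes\Lambda^k$, put $Z^\wedge=\sum e_j\wedge Z_j$ and $Z^\lrcorner=\sum\iota_{e_j}Z_j$. Let $Z^\circ$ be the orthogonal projection of $Z$ onto the common kernel of these two maps. Their adjoints have orthogonal ranges, and multiply squared lengths by $k+1$ and $k+2$. Hence

$$\langle Z,Y\rangle=\langle Z^\circ,Y^\circ\rangle+\frac{\langle Z^\wedge,Y^\wedge\rangle}{k+1}+\frac{\langle Z^\lrcorner,Y^\lrcorner\rangle}{k+2}.\tag{1}$$

For $Z=\nabla\Psi$ we have $Z^\wedge=d\Psi$ and $Z^\lrcorner=-d^*\Psi$.

Since curl is symmetric, the map $\Psi\mapsto\star(\xi\wedge\Psi)$ is skew-Hermitian for every real covector $\xi$. Thus

$$\langle\Psi,\star(\xi\wedge\Psi)\rangle=0.\tag{2}$$

Put $\mathcal B(\Psi)=|\nabla\Psi|^2-|d\Psi|^2-|d^*\Psi|^2$. For a compactly supported $k$-form of Sobolev class $H^1$, Bochner's formula gives

$$\int\mathcal B(\Psi)=-\int\langle\mathcal W\Psi,\Psi\rangle\le-k(k+1)K\int|\Psi|^2.\tag{3}$$

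**KEY LEMMA.** *At a point where $u=|\Psi|>0$, put $\xi=\nabla u/u$, $S=(\nabla\Psi)^\circ$ and $T=(\xi\otimes\Psi)^\circ$. Suppose that, for some real $\lambda$, some $\sigma\in[0,1]$ and some $E\ge0$,*

$$|\operatorname{curl}\Psi-(k+1)\lambda\Psi|\le E,\qquad \Big|d^*\Psi-\frac\sigma k\,\iota_\xi\Psi\Big|\le E.$$

*Then*

$$\frac{\mathcal B(\Psi)}{k(k+1)}\ \ge\ \frac{\big|S-\frac{k+1}{k}T\big|^2}{k(k+1)}+\Big(1-\frac{(1-\sigma)^2}{3}\Big)\frac{|\nabla u|^2}{k^2}-\lambda^2u^2-C_nE\big(E+|\nabla u|+|\lambda|u\big).$$

**Proof.** Assume first that $E=0$. Put $a=|\iota_\xi\Psi|^2$. Then $a\le|\nabla u|^2$ and $|\xi\wedge\Psi|^2=|\nabla u|^2-a$. By (1),

$$|T|^2=\frac{k}{k+1}|\nabla u|^2+\frac{a}{(k+1)(k+2)}.$$

Next apply (1) to $\langle\nabla\Psi,\xi\otimes\Psi\rangle=|\nabla u|^2$. The term $\langle d\Psi,\xi\wedge\Psi\rangle$ vanishes by (2), so

$$\langle S,T\rangle=|\nabla u|^2+\frac{\sigma a}{k(k+2)}.$$

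These two formulas give

$$|S|^2=\Big|S-\frac{k+1}{k}T\Big|^2+\frac{k+1}{k}|\nabla u|^2+\frac{(k+1)(2\sigma-1)}{k^2(k+2)}\,a.$$

By (1) again,

$$\mathcal B(\Psi)=|S|^2-\frac{k}{k+1}|d\Psi|^2-\frac{k+1}{k+2}|d^*\Psi|^2.$$

Substituting $|d\Psi|^2=(k+1)^2\lambda^2u^2$ and $|d^*\Psi|^2=\sigma^2a/k^2$, we get

$$\mathcal B(\Psi)=\Big|S-\frac{k+1}{k}T\Big|^2+\frac{k+1}{k}\Big(|\nabla u|^2-\frac{(1-\sigma)^2a}{k(k+2)}\Big)-k(k+1)\lambda^2u^2.$$

Since $k(k+2)\ge3$, the lemma follows when $E=0$.

If $E>0$, the formula for $\langle S,T\rangle$ changes by $O(E|\nabla u|)$. Those for $|d\Psi|^2$ and $|d^*\Psi|^2$ change by $O(E^2+E|\lambda|u+E|\nabla u|)$. Nothing else changes. ∎

- For a true extremal we have $\sigma=1$. The term in $a$, which depends on the direction of $\Psi$, then cancels exactly.

## 5. The scalar inequality.

We use the following symmetrization theorems for nonnegative, compactly supported $u\in H^1(M)$.

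- In the closed case, let $u^*$ be the radially decreasing function on $S^n$ with the same distribution as $u$, both measures being normalized. The mean of $|\nabla u|^2$ is at least $\beta^2$ times the mean of $|\nabla u^*|^2$. Here $\beta\ge1$, and $\beta>1$ unless $M$ is the unit sphere. This follows from the Lévy–Gromov inequality in the form of Bérard, Besson and Gallot (1985), together with Cheng's maximal diameter theorem.

- In the open case, let $u^*$ be the radially decreasing function on $R^n$ with the same distribution as $u$. Then $\int|\nabla u|^2\ge\theta^{2/n}\int|\nabla u^*|^2$. See Brendle (2023) and Balogh and Kristály (2023).

Let $r(x)$ be the distance from a fixed point, and let $B_R=\{r<R\}$. Bishop's inequality gives $\operatorname{vol}B_R\le CR^n$. Together with symmetrization and the Euclidean Sobolev and Hardy inequalities, this gives

$$\|u\|_{2n/(n-2)}^2+\int\frac{u^2}{(1+r)^2}\ \le\ C\,N(u).\tag{4}$$

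**LEMMA 1.** *For such $u$,*

$$\int u^{2+2/k}\ \le\ \Big(\frac1\Theta\int u^{2+1/k}\Big)^{2/n}N(u).$$

*In the closed case, equality for a nonconstant $u$ forces $M$ to be the unit sphere and $u^{-1/k}$ to be the restriction of an affine function.*

This lemma is not new. The open case is due to Del Pino and Dolbeault (2002) in $R^n$, and to Balogh and Kristály (2023) in general. For positive curvature, see Case (2015) and the preprint [GN]. We include a proof, using Bakry's device of adding dimensions.

**Proof.** By symmetrization we may assume that $M$ is $R^n$ or $S^n$. The strict inequality $\beta>1$ shows that a nonconstant $u$ can give equality in the closed case only if $M=S^n$.

On $R^n$, Del Pino and Dolbeault prove that the best constant is attained by $u=(2/(1+|x|^2))^k$. For this function,

$$\int u^{2+1/k}=\operatorname{vol}(S^n),\qquad N(u)=\int u^{2+2/k},$$

the second equation following from the symmetry of the beta function. This identifies the constant.

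On $S^n$, put $v=u^{-1/k}$. Let $P$, $Q$ and $\bar N$ be the means of $v^{-n}$, $v^{-n-1}$ and $v^{-n-1}|\nabla v|^2+v^{1-n}$. We must show that $Q\le P^{2/n}\bar N$.

The product of $S^n$ with the hyperbolic plane is conformal to the complement of a circle in $S^{n+2}$. Let $t$ be the distance from the origin of the hyperbolic plane. The sharp Sobolev inequality of Aubin and Talenti becomes

$$\int|\nabla F|^2+\frac{n(n-2)}4F^2\ \ge\ c_n\Big(\int F^{2(n+2)/n}\Big)^{n/(n+2)}$$

on the product. Equality holds for $F=(\cosh t)^{-n/2}$. For every positive extremal, $F^{-2/n}$ restricts to an affine function on the sphere $t=0$.

Take $F=(v+cz)^{-n/2}$, where $c>0$ and $z=\cosh t-1$. The hyperbolic area element is $2\pi\,dz$, and $|\nabla z|^2=z^2+2z$. Integrating in $z$, and omitting the factor $2\pi\operatorname{vol}(S^n)$, we find

$$\int|\nabla F|^2+\frac{n(n-2)}4F^2=\frac{n^2}{4(n+1)}\Big(\frac{\bar N}{c}+\frac{2P}{n}\Big),\qquad \int F^{2(n+2)/n}=\frac{Q}{(n+1)c}.$$

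Equality in the Sobolev inequality holds when $v=1$ and $c=1$. Therefore

$$\frac{\bar N}{c}+\frac{2P}{n}\ \ge\ \frac{n+2}{n}\Big(\frac Qc\Big)^{n/(n+2)}.$$

The choice $c=\bar N/P$ gives $Q\le P^{2/n}\bar N$. If equality holds, then $F$ is extremal, so $v$ is affine. ∎

## 6. A rough bound for helicity.

For a bounded open set $D\subset M$, let $\mathcal F(D)$ be the $L^2$ closure of the fields $\operatorname{curl}A$ with $A$ compactly supported in $D$.

**LEMMA 2.** *Helicity extends to a weakly sequentially continuous quadratic form on $\mathcal F(D)$, and $|H(V)|\le C\|V\|_p^2$ with $C$ independent of $D$.*

**Proof.** Since $M$ is complete, curl and $\Delta$ are essentially self-adjoint. By Bochner's formula, Kato's inequality and (4),

$$\|\omega\|_{2n/(n-2)}\le C\|\Delta^{1/2}\omega\|_2$$

for $k$-forms $\omega$. By interpolation, $\Delta^{-1/4}$ is bounded from $L^2$ to $L^{2n/(n-1)}$. By duality, it is bounded from $L^p$ to $L^2$.

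On the closure of the range of curl we have $\Delta^{1/2}=|\operatorname{curl}|$. So if $J$ is the sign of curl,

$$H(V)=\int\langle J\Delta^{-1/4}V,\ \Delta^{-1/4}V\rangle .$$

This gives the bound.

For weak continuity, it suffices to show that $1_D\Delta^{-1/4}$, and hence its adjoint, is compact on $L^2$. On the spectral subspace $\Delta>\tau$, its norm is at most $\tau^{-1/4}$. On the subspace $\Delta\le\tau$, the operator $\Delta^{-1/4}$ maps the unit ball to a set bounded in $L^{2n/(n-1)}$, with gradients bounded in $L^2$. Rellich's theorem applies to that set. Now let $\tau\to\infty$. ∎

## 7. Approximate extremals.

Reversing the orientation changes the sign of helicity. So to prove Theorem 1 it suffices to fix a field $V_0=\operatorname{curl}A_0$ with $H(V_0)=1$, and to show that $I=\int|V_0|^p$ satisfies

$$I^{\,n+1}\ \ge\ (k+1)^n\,\Theta.\tag{5}$$

We choose three parameters, in this order:

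1. a small $\eta>0$;
2. a large $R$, depending on $\eta$;
3. a small $\delta>0$, depending on $\eta$ and $R$.

From now on, $C$ and $c$ denote positive constants that depend only on $M$, the base point and $V_0$. Put

$$q=n+\eta,\qquad \rho=(1+r)^{2\eta},\qquad D=B_{3R}.$$

We take $R$ so large that $D$ contains the support of $A_0$. In the closed case we also take $R$ larger than the diameter.

**The variational problem.** Minimize

$$\mathcal E(V,w)=\int_D\frac{|V|^2}{w}+\frac{\rho\,w^q}{q}$$

over all $V\in\mathcal F(D)$ with $H(V)=1$, and all measurable $w>0$ with $\delta^2\le\rho w^{q-1}\le\delta^{-2}$.

The functional is convex and continuous, and it controls $\|V\|_2$. By Lemma 2 the constraint is weakly closed. So there is a minimizer $(V,w)$, which we now fix.

For comparison, take $V_0$ together with the weight $|V_0|^{1/(k+1)}$, truncated to the allowed range. For small $\delta$ this gives

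$$\mathcal E(V,w)\ \le\ \frac{n+1}{n}\,I+C\eta.\tag{6}$$

**The Euler–Lagrange equations.** Put

$$\Phi=V/w,\qquad f=|\Phi|,\qquad \mu=\int wf^2,\qquad \hat f=\min\big(\max(f,\delta),\,1/\delta\big).$$

Minimizing pointwise in $w$ gives $\rho w^{q-1}=\hat f^{\,2}$. Equivalently,

$$w^k=\hat f^{\,s}\rho^{-s/2},\qquad s=\frac{n-1}{n-1+\eta}.\tag{7}$$

Varying $V$, and recalling that $V$ is a limit of curls, we get

$$\operatorname{curl}\Phi=\mu w\Phi,\qquad d^*(w\Phi)=0\tag{8}$$

weakly in $D$. By (6), $\mu\le C$.

**Regularity.** We claim that $\Phi\in H^1_{\rm loc}(D)$.

By (8), both $\Phi$ and $d\Phi$ are in $L^2$. So in a coordinate ball, the Hodge decomposition gives $\Phi=\Phi_0+d\varphi$ with $\Phi_0,\varphi\in H^1$. By (7), the second equation in (8) takes the form

$$\int\langle b(x,\Phi_0+d\varphi),\,d\psi\rangle\,dx=0$$

for compactly supported $\psi$. Here $b(x,z)$ is Lipschitz and uniformly monotone in $z$, and $|b(x,z)-b(x',z)|$ is at most a constant times $|x-x'||z|$.

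Let $\partial_h$ be a coordinate difference quotient, and let $\chi$ be a cutoff function. Test with $\psi=\partial_{-h}(\chi^2\partial_h\varphi)$. Since $\partial_h$ commutes with $d$, monotonicity bounds $\int\chi^2|\partial_hd\varphi|^2$ by a constant times

$$\|\Phi_0\|_{H^1}^2+\|\varphi\|_{H^1}^2,$$

uniformly in $h$. This proves the claim. The constants here depend on the three parameters, but will not be used again.

**Where the weight lives.** Put $P=\int_Dw^n$. Note that $\rho^{-n/\eta}=(1+r)^{-2n}$ is integrable. Young's inequality gives $w^n\le\frac nq\rho w^q+\frac\eta q\rho^{-n/\eta}$, and so

$$\mu+\frac Pn\ \le\ \mathcal E(V,w)+C\eta.\tag{9}$$

In particular $P\le C$. By Lemma 2 and Hölder's inequality,

$$1=H(V)\le C\|V\|_p^2\le C\mu P^{1/n},$$

so also $P\ge c$.

Hölder's inequality also gives

$$\int_{D\setminus B_t}w^n\ \le\ C\Big(\int_{r\ge t}(1+r)^{-2n}\Big)^{\eta/q}.$$

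For fixed $\eta$, the right side tends to zero as $t\to\infty$. Thus half of $P$ lies in a ball whose radius depends only on $\eta$. For large $R$ it follows that

$$\int_{B_R}w^{n+1}\ \ge\ c(\eta)>0,\tag{10}$$

with $c(\eta)$ independent of $R$ and $\delta$.

Divide $D$ into the sets

$$L=\{f\le\delta\},\qquad G=\{\delta<f<1/\delta\},\qquad U=\{f\ge1/\delta\}.$$

By (7), $\inf_Uw\to\infty$ as $\delta\to0$. Since $\int w^q\le C$, it follows that $\int_Uw^n\to0$. So we can choose $R$, and then $\delta$, such that

$$\|w\|^2_{L^n(U\,\cup\,(D\setminus B_R))}\ \le\ \eta.\tag{11}$$

## 8. Proof of Theorem 1.

**Step 1. A form that nearly satisfies the critical equations.**

Let $0\le\zeta\le1$ be a Lipschitz function that equals 1 on $B_R$, vanishes outside $B_{2R}$, and has $|\nabla\zeta|\le1/R$. Put

$$h=\frac{w^k}{\hat f}=\hat f^{\,s-1}\rho^{-s/2},\qquad \Psi=\zeta h\,\Phi,\qquad u=|\Psi|,\qquad \tilde u=\zeta w^k.$$

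Then $\Psi$, $u$ and $\tilde u$ are compactly supported and of class $H^1$. We have $u=\tilde u$ on $G$, $u\ge\tilde u$ on $U$, and $u\le\tilde u$ on $L$. Define

$$E=\eta|\nabla u|+\frac{\eta\,u}{1+r}+hf|\nabla\zeta|.$$

We have $|\nabla\log\rho|\le2\eta/(1+r)$ and $(1-s)/s\le\eta$. Almost everywhere off $G$, $\nabla\hat f=0$. On $G$,

$$s\,u\nabla\log f=\nabla u-hf\nabla\zeta+\tfrac s2\,u\nabla\log\rho.$$

It follows that $f|\nabla(\zeta h)|\le CE$ almost everywhere. So (8) gives

$$\operatorname{curl}\Psi=\mu w\Psi+O(E),\qquad d^*\Psi=\iota_{\nabla\log w}\Psi+O(E).$$

On $G$ we have $k\,u\nabla\log w=\nabla u-hf\nabla\zeta$. Off $G$, (7) gives $u|\nabla\log w|\le E$. Thus, wherever $u>0$, the hypotheses of the Key Lemma hold with error $CE$ and

$$\lambda=mw,\qquad m=\frac{\mu}{k+1},\qquad \sigma=1_G.$$

Where $u=0$, we have $\nabla\Psi=0$ almost everywhere.

**Step 2. The size of the error.**

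Off $U$ we have $h^2f^2\le w^{2k}$. On $U$ we have $w\le\delta^{-1/k}$, so there

$$h^2f^2=\delta^2w^{2k}f^2\le wf^2.$$

Hence

$$\int_Dh^2f^2\le P^{2k/n}(\operatorname{vol}D)^{1/n}+\mu\le CR.$$

Together with (4), this gives

$$\int E^2\ \le\ C\eta^2N(u)+\frac CR.\tag{12}$$

By Hölder's inequality and (4), we also have $\int w^2u^2\le CN(u)$.

**Step 3. Integrating the Key Lemma.**

Put

$$N'=N(u)-\frac1{3k^2}\int_{L\cup U}|\nabla u|^2,$$

so that $N'\ge\frac23N(u)$. Integrate the Key Lemma and use (3). The error term is at most $C\eta^{-1}\int E^2+C\eta N(u)$. By (12) we get

$$N'\ \le\ m^2\int w^2u^2+C\eta N(u)+\frac{C}{\eta R}.$$

Put $Q=\int\tilde u^{\,2+2/k}$. On $B_R\setminus U$ we have $w^2u^2\le w^{n+1}=\tilde u^{\,2+2/k}$. By (11) and (4), the rest of $D$ contributes at most $C\eta N(u)$ to $\int w^2u^2$. Therefore

$$(1-C\eta)\,N'\ \le\ m^2Q+\frac{C}{\eta R}.\tag{13}$$

**Step 4. Passing from $u$ to $\tilde u$.**

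On $G$ the two functions, and their gradients, agree almost everywhere. On $U$, (7) gives $|\nabla\tilde u|\le E$, and also $\tilde u\le u$. On $L$, both $\tilde u$ and $|\nabla\tilde u|$ are at most $C\delta^s$. Thus

$$N(\tilde u)\le N'+\int E^2+C\delta^{2s}\operatorname{vol}D.$$

By (10), $Q\ge c(\eta)$. So for $R$ large and then $\delta$ small, (12) and (13) give

$$N(\tilde u)\ \le\ (m^2+C\eta)\,Q.$$

**Step 5. Conclusion.**

Since $\int\tilde u^{\,2+1/k}\le P$, Lemma 1 gives $Q\le(P/\Theta)^{2/n}N(\tilde u)$. Combine this with Step 4 and divide by $Q$. Since $P\le C$, we obtain

$$\mu^nP\ \ge\ (1-C\eta)(k+1)^n\,\Theta.$$

By the inequality of the arithmetic and geometric means, followed by (9) and (6),

$$\frac{n+1}{n}\,(\mu^nP)^{1/(n+1)}\ \le\ \mu+\frac Pn\ \le\ \frac{n+1}{n}\,I+C\eta.$$

Letting $\eta\to0$ proves (5), and with it Theorem 1. ∎

## 9. Proof of Theorem 2.

**Part (1).** A field of type (a) has constant length by (2), and has $|H(V)|=\|V\|_2^2/(k+1)$. So it gives equality. Fields of type (b) give equality by conformal invariance.

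Conversely, suppose that $V\ne0$ gives equality. We may assume that $H(V)>0$ and $\int|V|^p=\Theta$. Then $H(V)=\Theta/(k+1)$. Put

$$w=|V|^{1/(k+1)},\qquad \Phi=V/w,\qquad u=|\Phi|=w^k.$$

These extend continuously by zero to the zero set of $V$, and are smooth elsewhere. The Euler–Lagrange equation is $\operatorname{curl}\Phi=(k+1)w\Phi$; the multiplier is found by pairing with $A$. Also $d^*(w\Phi)=0$. So the Key Lemma applies on $\{u>0\}$, with $E=0$, $\sigma=1$ and $\lambda=w$.

To deal with the zeros, we use the pointwise form of Bochner's formula:

$$\mathcal B(\Phi)+\langle\mathcal W\Phi,\Phi\rangle=\operatorname{div}X,$$

where

$$X\cdot Y=\langle\nabla_Y\Phi,\Phi\rangle-\langle d\Phi,Y\wedge\Phi\rangle+\langle d^*\Phi,\iota_Y\Phi\rangle.$$

By (2),

$$X\cdot\nabla u=u|\nabla u|^2+\frac uk|\iota_\xi\Phi|^2\ \ge\ 0.$$

Hence $\int\chi(u)\operatorname{div}X\le0$ for every smooth nondecreasing function $\chi$ that vanishes near $0$. Let $\chi$ increase to the indicator function of $(0,\infty)$. By the Key Lemma and monotone convergence, $u\in H^1(M)$ and

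$$N(u)+\frac1{k(k+1)}\int_{u>0}\Big|S-\frac{k+1}kT\Big|^2\ \le\ \int u^{2+2/k}.$$

Since $\int u^{2+1/k}=\Theta$, Lemma 1 says that the right side is at most $N(u)$. So equality holds in Lemma 1, and $S=\frac{k+1}kT$.

If $u$ is constant, then $w=1$, $S=0$ and $d^*V=0$. This is case (a).

Otherwise $M$ is the unit sphere, with metric $g$, and $1/w$ is a positive affine function. The metric $w^2g$ then has constant curvature and the same volume as $g$. So it is the pullback of $g$ by a conformal transformation. In this metric $dA$ has constant length and is still extremal, so it is of type (a). This is case (b).

**Part (2).** On $S^n\subset R^{n+1}$, let $\alpha$ be the contraction of $dx_1\wedge\dots\wedge dx_{k+1}$ with the position vector. This form is coclosed and satisfies $\Delta\alpha=(k+1)^2\alpha$; see Gallot and Meyer (1975). So at least one of the forms

$$A=\alpha\pm\frac{\operatorname{curl}\alpha}{k+1}$$

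is nonzero, and it satisfies $\operatorname{curl}A=\pm(k+1)A$. For $V=\operatorname{curl}A$, Theorem 1 and Hölder's inequality give

$$\|V\|_2^2=(k+1)|H(V)|\le\Theta^{-1/n}\|V\|_p^2\le\|V\|_2^2.$$

Thus $V$ is extremal and has constant length. By the proof of part (1), it is of type (a).

**Part (3).** The form $A$ of part (2) is invariant under rotations of the $x_1x_2$-plane. Multiply it by an invariant cutoff function that vanishes within distance $t$ of the subsphere $x_1=x_2=0$, equals 1 beyond distance $2t$, and has gradient $O(1/t)$. The $p$-th power of the $L^p$ norm of the change in $\operatorname{curl}A$ is $O(t^{2-p})$, which tends to zero because $p<2$.

Project stereographically from a point of that subsphere. We obtain rotation-invariant, compactly supported potentials on $R^{n-2}\times(R^2\setminus0)$ for which $|H(V)|/\|V\|_p^2$ tends to $\operatorname{vol}(S^n)^{-1/n}/(k+1)$.

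Invariant forms can be transplanted to the product of $R^{n-2}$ with a flat cone of angle $2\pi\theta$. This multiplies both $H(V)$ and $\int|V|^p$ by $\theta$. So it multiplies the ratio by $\theta^{-1/n}$.

Finally, let $\Sigma$ be a smooth plane of nonnegative curvature that agrees with this cone outside a compact set. Then $M=R^{n-2}\times\Sigma$ has nonnegative curvature operator and volume ratio $\theta$. After a dilation, which does not change the ratio, each of our potentials lives on $M$. ∎

## 10. Energy bounds and the spectrum of curl.

**THEOREM 3.** *Let $(M,g)$ belong to the closed or the open case, with constant $\Theta$. Let $\tilde g$ be any metric conformal to $g$, and compute all quantities below with $\tilde g$.*

**(1)** *If a field $V$ vanishes outside a set $\Omega$, then*

$$|H(V)|\ \le\ \frac1{k+1}\Big(\frac{\operatorname{vol}\Omega}{\Theta}\Big)^{1/n}\int|V|^2.$$

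**(2)** *In the closed case, every nonzero eigenvalue $\lambda$ of curl satisfies*

$$|\lambda|\ \operatorname{vol}(M,\tilde g)^{1/n}\ \ge\ (k+1)\,\Theta^{1/n}.$$

**(3)** *In every odd dimension $n\geq3$, the metrics of constant curvature are the only minimizers of $\min|\lambda|\cdot\operatorname{vol}^{1/n}$ in the conformal class of the round sphere.*

**Proof.** Part (1) follows from Theorem 1, conformal invariance, and the Hölder inequality $\|V\|_p^2\le(\operatorname{vol}\Omega)^{1/n}\|V\|_2^2$.

For part (2), apply part (1) to an eigenfield, for which $|H(V)|=\|V\|_2^2/|\lambda|$.

For part (3), the round metric gives equality in part (2), by Theorem 2(2). Conversely, if $\tilde g=w^2g$ gives equality, then the eigenfield is extremal and has constant length for $\tilde g$. So $w^{k+1}$ is a constant multiple of $|dA|_g$. By section 9, $1/w$ is then affine, and $\tilde g$ has constant curvature. ∎

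- The squares of the nonzero curl eigenvalues are the eigenvalues of the Hodge Laplacian on coexact $k$-forms. So part (3) determines Jammes's conformal invariant for every odd-dimensional sphere.

- By part (2), any manifold in the closed case that carries a nonzero field of type (a) minimizes the first curl eigenvalue, at fixed volume, in its conformal class.

- We do not claim that part (1) is sharp for proper subdomains. The problem of finding the Euclidean domain of given volume that maximizes helicity, posed by Cantarella, DeTurck, Gluck and Teytel (2000), is not solved here.

## References.

V. I. Arnold (1974), *The asymptotic Hopf invariant and its applications*; English translation in Selecta Math. Soviet. 5 (1986).

Z. Balogh and A. Kristály (2023), *Sharp isoperimetric and Sobolev inequalities in spaces with nonnegative Ricci curvature*, Math. Ann. 385.

P. Bérard, G. Besson and S. Gallot (1985), *Sur une inégalité isopérimétrique qui généralise celle de Paul Lévy–Gromov*, Invent. Math. 80.

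S. Brendle (2023), *Sobolev inequalities in manifolds with nonnegative curvature*, Comm. Pure Appl. Math. 76.

D. Calderbank, P. Gauduchon and M. Herzlich (2000), *Refined Kato inequalities and conformal weights in Riemannian geometry*, J. Funct. Anal. 173.

J. Cantarella, D. DeTurck, H. Gluck and M. Teytel (2000), *Isoperimetric problems for the helicity of vector fields and the Biot–Savart and curl operators*, J. Math. Phys. 41.

J. Case (2015), *A Yamabe-type problem on smooth metric measure spaces*, J. Differential Geom. 101.

M. Del Pino and J. Dolbeault (2002), *Best constants for Gagliardo–Nirenberg inequalities and applications to nonlinear diffusions*, J. Math. Pures Appl. 81.

D. DeTurck and H. Gluck (2004), *The Gauss linking integral on the 3-sphere and in hyperbolic 3-space*, arXiv preprint.

A. Enciso, W. Gerner and D. Peralta-Salas (2023), *Optimal metrics for the first curl eigenvalue on 3-manifolds*, arXiv:2305.06681.

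R. Frank and M. Loss (2022), *Which magnetic fields support a zero mode?*, J. Reine Angew. Math. 788.

M. Freedman and Z.-X. He (1991), *Divergence-free fields: energy and asymptotic crossing number*, Ann. of Math. 134.

S. Gallot and D. Meyer (1975), *Opérateur de courbure et laplacien des formes différentielles d'une variété riemannienne*, J. Math. Pures Appl. 54.

O. Hijazi (1986), *A conformal lower bound for the smallest eigenvalue of the Dirac operator and Killing spinors*, Comm. Math. Phys. 104.

S. Ilias (1983), *Constantes explicites pour les inégalités de Sobolev sur les variétés riemanniennes compactes*, Ann. Inst. Fourier 33.

P. Jammes (2007), *Minoration conforme du spectre du laplacien de Hodge–de Rham*, Manuscripta Math. 123.

H. K. Moffatt (1969), *The degree of knottedness of tangled vortex lines*, J. Fluid Mech. 35.

P. Petersen and M. Wink (2021), *New curvature conditions for the Bochner technique*, Invent. Math. 224.

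T. Rivière (1998), *Minimizing fibrations and p-harmonic maps in homotopy classes from $S^3$ into $S^2$*, Comm. Anal. Geom. 6.

G. Wang and M. Zhang (2026a), *The sharp curl-Sobolev inequality*, arXiv:2607.23827.

G. Wang and M. Zhang (2026b), *The curl-Yamabe problem*, arXiv:2609.13998.

L. Woltjer (1958), *A theorem on force-free magnetic fields*, Proc. Nat. Acad. Sci. USA 44.

[GN] *Sharp Gagliardo–Nirenberg inequalities under curvature–dimension conditions*, arXiv:2612.16749.
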